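\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\G}{\mathcal G}
\newcommand{\cP}{\mathcal P}

\begin{document}

\title{Localisation and punctuated evolution in the\\ parabolic Anderson model on the hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The parabolic Anderson model on $\{0,1\}^n$ describes a population of genotypes evolving by mutation and selection in a random fitness landscape. We consider independent fitness values from a class containing the exponential and Gaussian distributions, any fixed mutation rate below the error threshold, and a population started from one genotype. We prove that the population localises at an explicit time, after which the largest frequencies follow a scaled Poisson--Dirichlet law. The number of genotypes that successively lead the population is asymptotic to an explicit constant times $\sqrt n$. The time at which the fittest genotype takes over, divided by $\sqrt n$, has a limit law with tail of order $1/r$. Laws of this form were predicted by Krug, Karl and Jain on the basis of a simplified model in which mutation acts only once.
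\end{abstract}

\section{Introduction and main results}

\subsection{Parabolic Anderson model on the hypercube}

Let $\Sigma=\{0,1\}^n$. We write $|z|$ for the Hamming distance from $z$ to the origin, and $v\sim z$ if $v$ and $z$ are neighbours. For $\mu>0$, we study the solution of
\begin{equation}\label{pam}
\partial_tu(t,z)=\mu\sum_{v\sim z}\bigl[u(t,v)-u(t,z)\bigr]+\xi(z)u(t,z),\qquad u(0,z)=\one_{\{z=0\}},
\end{equation}
together with its total mass and its normalisation,
\[
U(t)=\sum_{z\in\Sigma}u(t,z),\qquad p(t,z)=u(t,z)/U(t).
\]
In population genetics, $p(t,z)$ is the frequency of the genotype $z$ in an infinite population, $\xi(z)$ is its fitness, and $\mu$ is the mutation rate per locus. This is the Crow--Kimura model \cite{CK}, the continuous-time counterpart of Eigen's quasispecies model \cite{Ei}.

We fix $\gamma\ge1$ and take $\xi(z)=n^{1-1/\gamma}\zeta(z)$. The variables $\zeta(z)$ are independent, with a common log-concave density $\varphi$ satisfying
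\begin{equation}\label{ass}
\varphi(r)\sim A_0r^{\alpha}e^{-r^\gamma}\quad(r\to\infty),\qquad \E\, e^{c|\zeta(0)|^\gamma}<\infty
\end{equation}
for some $A_0,c>0$ and $\alpha\in\mathbb R$. Examples are the exponential distribution, all Weibull distributions with $\gamma\ge1$, and the Gaussian distribution with variance $1/2$, which gives the random energy model. The largest fitness is asymptotic to $q_*n$, where
\[
q_*=(\log2)^{1/\gamma}.
\]
Throughout the paper $\mu\in(0,q_*)$ is fixed and $n\to\infty$. Thus mutation and selection act on the same scale, and the mutation rate is below the \emph{error threshold}; see \cite{FP}.

\subsection{Localisation}

On $\mathbb Z^d$, the solution with a sufficiently heavy-tailed potential concentrates at one site, which moves to higher and higher peaks as time passes \cite{KLMS,ST}. Much less is known about this motion on the hypercube. Avena, G\"un and Hesse \cite{AGH} took $\mu$ of order $1/n$ and started the population at one of the few fittest genotypes. They proved that it moves to the fittest one in a single transition. For fixed $\mu$ and Gaussian fitness, Manai and Warzel described the edge of the spectrum \cite{MW1} and the large deviations of the integrated potential along the random walk \cite{MW2}. A non-rigorous study of the Gaussian dynamics is given in \cite{SF}. To our knowledge, the sequence of peaks visited from a typical starting point has not been described rigorously.

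Our results involve the following explicit functions. For $x\in(0,1)$, let
\[
S(x)=-x\log x-(1-x)\log(1-x),\qquad L(x)=\log\frac{1-x}{x},\qquad Q(x)=S(x)^{1/\gamma}.
\]
The best fitness at distance $xn$ is about $Q(x)n$. For $q>\mu$, define $\ell=\ell(x,q)>0$ and $s=s(x,q)>0$ by
\begin{equation}\label{ell}
xe^{\ell}+(1-x)e^{-\ell}=q/\mu,\qquad \tanh(\mu s)=e^{-\ell},
\end{equation}
and put
\[
g(x,q)=x\log\sinh(\mu s)+(1-x)\log\cosh(\mu s)-qs .
\]
The quantity $-ng(x,q)$ is the cost of reaching a site of fitness $qn$ at distance $xn$.

Let $x_\mu\in(0,1/2)$ solve $Q(x_\mu)=\mu$. For $x\in(x_\mu,1/2)$, with $\ell$, $s$ and $g$ evaluated at $(x,Q(x))$, set
\[
\tau(x)=s+\frac{\ell}{Q'(x)},\qquad \theta(x)=\frac{L(x)}{\ell}.
\]
Lemma~\ref{l:var} shows that $0<\theta<1$, that $\tau$ increases strictly to infinity, and that the equation $\tau(x)(Q(x)-\mu)+g=0$ has a unique solution $x_c$. We write
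\[
t_c=\tau(x_c),\qquad x_t=\tau^{-1}(t),\qquad q_t=Q(x_t).
\]

Denote by $p_1(t)\ge p_2(t)\ge\cdots$ the ranked frequencies and by $\Longrightarrow$ convergence in law. The Poisson--Dirichlet law $\mathrm{PD}(\theta)$ is the law of the ranked points of a Poisson process on $(0,\infty)$ with intensity $m^{-1-\theta}dm$, divided by their sum \cite{PY}.

\begin{theorem}[Localisation transition]\label{t:loc}
\leavevmode
\begin{enumerate}
\item[(a)] If $0<t<t_c$, then there is $C$ such that $\P\{p_1(t)\le C/n\}\to1$.
\item[(b)] If $t>t_c$, then, in the sense of finite-dimensional distributions,
\[
(p_1(t),p_2(t),\dots)\Longrightarrow\Bigl(1-\frac{\mu}{q_t}\Bigr)(P_1,P_2,\dots),
\]
where $(P_i)$ has the law $\mathrm{PD}(\theta(x_t))$. The most frequent genotype $Z_t$ satisfies $|Z_t|/n\to x_t$ and $\xi(Z_t)/n\to q_t$ in probability.
\end{enumerate}
\end{theorem}

\begin{remark}
Localisation is therefore not complete at any fixed time. Several peaks share the population, and the remaining fraction $\mu/q_t$ is spread over clouds of mutants descended from them.
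\end{remark}

\subsection{Punctuated evolution}

The most frequent genotype changes by a sequence of jumps, which has been proposed as a model of punctuated evolution. Krug and Karl \cite{KK} studied these jumps in the \emph{shell model}. In this approximation for small mutation rates, mutation acts in the first generation only, and afterwards each genotype grows at its own rate. They predicted that the time needed to reach the fittest genotype has a density with tail exponent $-2$. The number of jumps was studied further by Jain and Krug \cite{JK}. Jain \cite{Ja} calculated, within the shell model, that its mean is of order $\sqrt n$ for tails $e^{-r^\gamma}$, and is asymptotic to $\sqrt{\pi n}/2$ in the exponential case.

We prove both laws for the dynamics \eqref{pam}, without assuming that $\mu$ is small. We say that $z$ \emph{leads} at time $t$ if $p(t,z)=p_1(t)\ge n^{-1/2}$. The lower bound disregards the phase in which every genotype is rare. Let $J_n$ be the number of genotypes that lead at some time $t\ge0$. With $\ell=\ell(x,Q(x))$, put $D=xe^\ell-(1-x)e^{-\ell}$ and
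\begin{equation}\label{B}
B(x)=\frac1{x(1-x)}+\Bigl(1-\frac1\gamma\Bigr)\frac{L^2}{S}-\frac{L\,(2\sinh\ell-Q'/\mu)^2}{2\ell D\sinh\ell}.
\end{equation}
This function is positive by Lemma~\ref{l:var}.

\begin{theorem}[Number of leaders]\label{t:jumps}
As $n\to\infty$,
\[
\frac{J_n}{\sqrt n}\to C(\mu,\gamma):=\frac1{\sqrt\pi}\int_{x_c}^{1/2}\sqrt{B(x)}\,dx\qquad\text{in probability.}
\]
\end{theorem}

\begin{remark}\label{r:small}
As $\mu\to0$, we have $x_c\to0$, and the last term in \eqref{B} tends to zero. In particular $C(\mu,1)\to\sqrt\pi/2$, which is Jain's constant. For every $\mu>0$ we have $C(\mu,1)<\sqrt\pi/2$.
\end{remark}

Let $z^*$ be the fittest genotype. The \emph{evolution time} $T_n$ is the supremum of the times at which $z^*$ is not the unique maximiser of $p(t,\cdot)$.

\begin{theorem}[Evolution time]\label{t:time}
Let $c_*=\frac12\gamma q_*^{\gamma-1}\operatorname{arcosh}(q_*/\mu)$. Then $T_n/\sqrt n\Longrightarrow c_*\Theta$, where
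\[
\P\{\Theta\le r\}=\E\Bigl[\frac1{\E[\,e^{(W-W')_+/r}\mid W\,]}\Bigr],\qquad r>0,
\]
and $W,W'$ are independent standard Gaussian variables. In particular, $\P\{\Theta>r\}\sim1/(\sqrt\pi\,r)$ as $r\to\infty$.
\end{theorem}

\begin{remark}
We do not treat tails with $\gamma<1$, mutation rates $\mu\ge q_*$, or the discrete-time model from which the shell model was originally derived.
\end{remark}

\subsection{Outline of the proofs}

We sort the paths in the Feynman--Kac formula by the highest site they visit, rank the sites by a functional that subtracts a travel cost from the potential, and study this functional by point processes. On $\mathbb Z^d$ this scheme was developed in \cite{HMS,KLMS,ST}. As in \cite{KLMS,ST}, we use the sparseness of high sites to control small denominators in path expansions.

Here the functional is approximately $t\xi(z)+ng(|z|/n,\xi(z)/n)$. Its values are of order $n$, while its largest values differ by an amount of order one. We therefore need the travel cost through the random medium with an error $o(1)$. The main step is a deterministic bound on the gradient of this cost with respect to the potential (Lemma~\ref{l:grad}). It implies that the cost is very sharply concentrated, and loop erasure then identifies its value.

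Near the maximum of the functional, the peaks converge to a Poisson process, and the leaders are the points that can be touched from above by a parabola. This produces a number of leaders of order one in each window of $\sqrt n$ consecutive distances from the origin. Summing over the windows gives Theorem~\ref{t:jumps}.

Section~\ref{s:pre} collects notation and basic estimates. Section~\ref{s:one} computes the contribution of one peak, and Section~\ref{s:neg} discards all other paths. Theorems~\ref{t:loc}, \ref{t:time} and \ref{t:jumps} are proved in Sections~\ref{s:loc}, \ref{s:time} and \ref{s:jumps}, respectively.

\section{Preliminaries}\label{s:pre}

From now on we multiply $u$ by $e^{\mu nt}$, which does not change $p$. Then $u(t,z)=e^{tH}(0,z)$, where $H=\mu A+\xi$ and $A$ is the adjacency matrix of $\Sigma$. We write $H_\Lambda$ for the restriction of $H$ to $\Lambda\subset\Sigma$.

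Two small parameters $\delta,\eta>0$ will be fixed in Section~\ref{s:neg}. Constants $c,C>0$ may depend on them, on $\mu$ and on $\varphi$. An event holds \emph{with high probability} if its probability tends to one.

\subsection{The variational problem}

For $x\in(x_\mu,1-x_\mu)$, let $F_t(x)=tQ(x)+g(x,Q(x))$.

\begin{lemma}\label{l:var}
\leavevmode
\begin{enumerate}
\item[(a)] We have $\partial_xg=-\ell$, $\partial_qg=-s$, $g\le-S$ and $\ell>L$.
\item[(b)] On $(x_\mu,1/2)$ we have $F_t'=Q'(t-\tau)$ and $B=\theta Q'\tau'>0$. Moreover, $\tau(x)\to\infty$ as $x\uparrow1/2$.
\item[(c)] The point $x_c$ exists and is unique, and the claims of Remark~\ref{r:small} hold.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The function
\begin{equation}\label{phase}
r\mapsto x\log\sinh(\mu r)+(1-x)\log\cosh(\mu r)-qr
\end{equation}
has derivative $\mu(x\coth\mu r+(1-x)\tanh\mu r)-q$. This has one zero, at $r=s$. The zero is simple, and the sign changes there from positive to negative. Hence $g$ is the maximum of \eqref{phase}, which gives its partial derivatives. Since $\sinh\mu s+\cosh\mu s=e^{\mu s}$, Gibbs' inequality gives $g\le-S-(q-\mu)s$. The function $\ell\mapsto xe^\ell+(1-x)e^{-\ell}$ is convex and equals $1$ at $0$ and at $L$. As $q>\mu$, it follows that $\ell>L$.

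(b) The formula for $F_t'$ follows from (a). Differentiating \eqref{ell} along $q=Q(x)$ gives
\[
\ell'=-\frac{2\sinh\ell-Q'/\mu}{D},\qquad s'=-\frac{\ell'}{2\mu\sinh\ell}.
\]
Also $Q'=QL/(\gamma S)$ and $-Q''/Q'=1/(x(1-x)L)+(1-1/\gamma)L/S$. Substitution yields $\theta Q'\tau'=B$.

To prove $B>0$, put $m=\ell-L/2$, so that $m>L/2$. Since $2\sqrt{x(1-x)}=1/\cosh(L/2)$, we have
\[
\frac Q\mu=\frac{\cosh m}{\cosh(L/2)},\qquad \frac{D}{x(1-x)}=4\sinh m\cosh(L/2).
\]
The addition formula for $\sinh(m+L/2)$ gives
\[
2\cosh m\sinh(L/2)\le\sinh\ell\le2\sinh m\cosh(L/2).
\]
Therefore $D\ge2x(1-x)\sinh\ell$ and
\[
0<\frac{Q'}{\mu\sinh\ell}\le\frac{L}{S\sinh L}\le3 .
\]
For the last inequality, use $S\ge1/2$ when $x\ge1/4$. When $x\le1/4$, use $S\ge xL$ and $x\sinh L=(1-2x)/(2-2x)$. It follows that $|2\sinh\ell-Q'/\mu|\le2\sinh\ell$. So the term subtracted in \eqref{B} is at most $\theta/(x(1-x))$, and $B>0$. Finally, $\tau\to\infty$ because $Q'(1/2)=0$.

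(c) The function $\tau(Q-\mu)+g$ has derivative $\tau'(Q-\mu)>0$. It is negative near $x_\mu$, since $g\le-S$, and it tends to infinity at $1/2$. So $x_c$ exists and is unique.

For fixed $x$ and $\mu\to0$ we have $\ell\to\infty$, and this function equals $\ell(\gamma S/L-x)+O(1)$. It is eventually positive, so $x_c\to0$. Both $D$ and $\sinh\ell$ are of order $1/\mu$, so the last term in \eqref{B} is $O(1/\ell)$. Dominated convergence completes the proof.
\end{proof}

For $t>\tau(x_\mu+)$ we write $\Phi(t)=F_t(x_t)$. Then
\begin{equation}\label{Phi}
\Phi(t)=\max_{x_\mu<x\le1/2}F_t(x),\qquad\Phi'(t)=q_t,\qquad\Phi(t_c)=\mu t_c .
\end{equation}

For $\lambda>\mu n$, let $G_\lambda=(\lambda-\mu A)^{-1}$. Its rows sum to $1/(\lambda-\mu n)$, and
\[
G_\lambda(0,z)=\int_0^\infty e^{-\lambda r}\sinh^{|z|}(\mu r)\cosh^{n-|z|}(\mu r)\,dr .
\]
Laplace's method applied to \eqref{phase} gives, with $x=|z|/n$,
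\begin{equation}\label{green}
G_{nq}(0,z)=(1+o(1))\,a_0(x,q)\,n^{-1/2}e^{ng(x,q)}.
\end{equation}
This is uniform on compact subsets of $(0,1)\times(\mu,\infty)$, and $a_0$ is continuous and positive.

\subsection{Extreme value notation}

We use the scales
\[
\varepsilon=\frac1{10\gamma^2},\qquad \sigma=n^{1-1/\gamma},\qquad h=n^{1-\varepsilon},\qquad\rho=(h/\sigma)^\gamma=n^{1-\gamma\varepsilon},\qquad t_n=2n^{3/4}.
\]
They satisfy $\sigma+t_n\log n=o(\rho)$ and $\sigma/h\le n^{-9\varepsilon}$.

A site is \emph{regular} if $|\xi(z)|\le h$, and \emph{exceptional} otherwise. The set of regular sites is denoted by $\Lambda_0$. By \eqref{ass}, a given site is exceptional with probability at most $e^{-c\rho}$.

A \emph{peak} is a site with $\xi(z)\ge(\mu+\eta)n$. To a peak we attach the coordinates
\[
x=|z|/n,\qquad q=\xi(z)/n,\qquad y=nq^\gamma-nS(x)-\beta\log n,
\]
where $\beta=(\alpha+1)/\gamma-1$. We call $y$ its \emph{height}. A peak is \emph{admissible} if $y\le2\log n$, and \emph{prominent} if $-\log^2n\le y\le2\log n$. For admissible peaks, $(x,q)$ lies in a fixed compact subset of $(0,1)\times(\mu,\infty)$.

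The variable $nq^\gamma=\zeta(z)^\gamma$ has density asymptotic to $(A_0/\gamma)r^\beta e^{-r}$ at large $r$. By Stirling's formula, the admissible peaks in a given shell $\{|z|=k\}$ have heights with intensity at most
\begin{equation}\label{int}
Cn^{-1/2}e^{-y}\,dy .
\end{equation}
If $Q(x)\ge\mu+2\eta$ and $y=o(n)$, this is asymptotically exact with $C$ replaced by a continuous positive function of $x$.

Let $\G$ be the event that $\sum_{v\sim z}|\zeta(v)|^\gamma\le C_1n$ for all $z$, where $C_1$ is a large constant. On $\G$ we have $|\xi|\le Cn$ everywhere. Moreover, every site has at most $Cn^{1/10}$ exceptional neighbours, and at most $C$ neighbours with $\xi>\eta n/4$.

\begin{lemma}\label{l:env}
With high probability, $\G$ holds, the origin is regular, all peaks are admissible, and every shell with $Q(k/n)\ge\mu+2\eta$ contains a peak of height at least $-2\log n$.
\end{lemma}

\begin{proof}
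The first claim follows from \eqref{ass}, the exponential Markov inequality and a union bound. The second is immediate. A given shell contains an inadmissible peak with probability $O(n^{-2})$, because $\binom nk\le e^{nS(k/n)}$. The last claim fails for a given shell with probability at most $\exp(-cn^{3/2})$.
\end{proof}

Let $V=(\xi\wedge h)\vee(-h)$. The effect of the regular sites on the travel cost will be to replace $\lambda$ by
\[
\tilde\lambda(\lambda)=1\big/\E\,(\lambda-V(0))^{-1}.
\]
For $\lambda$ of order $n$, we have $\tilde\lambda=\lambda+O(\sigma)$ and $\tilde\lambda'=1+O(h/n)$. Define
\[
g_n(x,q)=g\bigl(x,\tilde\lambda(nq)/n\bigr),\qquad Q_n=\bigl(S+\beta n^{-1}\log n\bigr)^{1/\gamma},\qquad F_{t,n}(x)=tQ_n(x)+g_n(x,Q_n(x)).
\]
Since $|V|\le h=o(n)$, we have $g_n\to g$ locally uniformly with all derivatives. Also $n|g_n-g|\le C\sigma$ on compact sets. The functional that ranks the peaks is
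\[
\Psi_t(z)=t\xi(z)+ng_n(x,q).
\]

\subsection{Paths and loop erasure}

Fix a potential $W$. The \emph{$\lambda$-weight} of a nearest-neighbour path $\pi=(\pi_0,\dots,\pi_N)$ is
\[
\mu^N\prod_{i<N}(\lambda-W(\pi_i))^{-1}.
\]
The total weight of the paths from $a$ stopped at their first visit to $b$ is called the \emph{first passage weight}. It is the Laplace transform at $\lambda$ of the Feynman--Kac density of the first passage time. By loop erasure \cite[Chapter~9]{LL}, it equals
\begin{equation}\label{loop}
\sum_{\pi:\,a\to b\ \text{self-avoiding}}\ \prod_{i<N}\frac{\mu}{\lambda-W(\pi_i)-\Gamma_i},\qquad\Gamma_i=\mu^2\sum_{v,v'\sim\pi_i}R_i(v,v').
\end{equation}
Here $R_i$ is the resolvent at $\lambda$ of $\mu A+W$ restricted to $\Sigma\setminus\{b,\pi_0,\dots,\pi_i\}$.

In the rest of this section and in Section~\ref{s:one}, we assume $(\mu+\eta/2)n\le\lambda\le(q_*+1)n$. For a constant $K$, put $\bar\xi=\xi_+\wedge(\lambda-K)$.

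\begin{lemma}\label{l:super}
If $K$ is large enough, then on $\G$, for every potential $W\le\bar\xi$ and on every subset of $\Sigma$,
\[
e^{t(\mu A+W)}\one\le Cne^{\lambda t}\quad(t\ge0),\qquad \Gamma_i\le K/2 .
\]
\end{lemma}

\begin{proof}
Let $\chi=1/(\lambda-\bar\xi)$. On $\G$, for every $z$,
\[
\mu\sum_{v\sim z}\chi(v)\le\frac\mu{\mu+\eta/4}+\frac CK\le1-c,
\]
where $c$ does not depend on the large constant $K$. Hence $(\lambda-\mu A-\bar\xi)\chi\ge c$. This implies $e^{t(\mu A+\bar\xi)}\chi\le e^{\lambda t}\chi$ and $(\lambda-\mu A-\bar\xi)^{-1}\one\le\chi/c$. The first claim follows from $1/\lambda\le\chi\le1/K$. The second follows from $\Gamma_i\le\mu/c$. Both quantities decrease when the potential or the domain is reduced.
\end{proof}

We fix such a $K$. Let $\bar f_z(\lambda)$ be the first passage weight from $0$ to $z$ in the potential $\bar\xi$. Let $\bar f^*_z(\lambda)$ be the part of it due to paths that visit an exceptional site before $z$.

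\begin{lemma}\label{l:crude}
For every $z$,
\[
\E[\bar f_z(\lambda)\one_\G\mid\xi(z)]\le Cn\,G_{\lambda-C\sigma}(0,z),\qquad
\E[\bar f^*_z(\lambda)\one_\G\mid\xi(z)]\le e^{-c\rho}\,G_{\lambda-C\sigma}(0,z).
\]
\end{lemma}

\begin{proof}
Put $\omega(v)=1/(\lambda-\bar\xi(v)-K/2)$. These variables are independent and bounded by $2/K$. Separating the exponentially unlikely event $\{\xi(v)>\lambda/2\}$, we obtain
\begin{equation}\label{omega}
\E\,\omega(v)^j\le(\lambda-C\sigma)^{-j},\qquad j=1,2.
\end{equation}
On $\G$, the $i$th factor in \eqref{loop} is at most $\mu\,\omega(\pi_i)$. Taking expectations and dropping self-avoidance gives the first bound.

For the second bound, split the path at its first exceptional site $v$ and erase the loops in both pieces. Each site then carries at most two factors $\omega$. The site $v$ carries one, and it is exceptional with probability at most $e^{-c\rho}$. By \eqref{omega}, the expectation is at most $n^Ce^{-c\rho}G^2_{\lambda-C\sigma}(0,z)$. Finally, $G_\lambda^2\le G_{\lambda-1}$ entrywise, since $r\le e^r$.
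\end{proof}

\section{The contribution of a single peak}\label{s:one}

Let $f_z(\lambda)$ be the first passage weight from $0$ to $z$ in the truncated potential $V$. It does not depend on $\xi(z)$. We first show that it is essentially deterministic.

\begin{lemma}\label{l:grad}
Let $|W|\le h$ and $R=(\lambda-\mu A-W)^{-1}$. For large $n$ and every $z$,
\[
\bigl\|\nabla_W\log R(0,z)\bigr\|_2\le3/h .
\]
\end{lemma}

\begin{proof}
The derivative with respect to $W(v)$ is $R(0,v)R(v,z)/R(0,z)$. Put
\[
P_r=e^{r(\mu A+W-\lambda)},\qquad P=P_{1/h},\qquad R'=\int_0^{1/h}P_r\,dr .
\]
Then $R=R'+RP=R'+PR$, and so
\begin{equation}\label{three}
R(0,v)R(v,z)\le R'(0,v)R(v,z)+R(0,v)R'(v,z)+(RP)(0,v)\,(PR)(v,z).
\end{equation}
Since $P_rR\le R$ entrywise, each of the first two terms has sum over $v$ at most $R(0,z)/h$.

Consider the third term. As $|W|\le h$ and $h\ge\sqrt n$, the formula for the free kernel gives $P(a,v)\le Ce^{-\lambda/h}(\mu/h)^{|a-v|}$. If $d=|a-b|$, then counting shortest paths gives $R(a,b)\ge d!\,\mu^d(\lambda+h)^{-d-1}$. Therefore
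\[
\frac{P(a,v)P(v,b)}{R(a,b)}\le Cn\,e^{-2\lambda/h}\,\frac{(1+\lambda/h)^d}{d!}\le Cn\,e^{-\lambda/h}.
\]
So the third term in \eqref{three} is at most $Cne^{-\lambda/h}R^3(0,z)$ for each $v$. Its sum over $v$ is at most $R^2(0,z)$.

We have $P_r(0,z)\le e^{-cnr}$ and $R(0,z)\ge e^{-Cn}$. Splitting $\int_0^\infty r^jP_r(0,z)\,dr$ at a large constant shows that $R^2(0,z)+R^3(0,z)\le CR(0,z)$. Thus the third term has $\ell^2$-norm at most $(Cne^{-\lambda/h})^{1/2}R(0,z)$. This is $o(R(0,z)/h)$, because $\lambda/h\ge cn^\varepsilon$.
\end{proof}

\begin{lemma}\label{l:conc}
Uniformly for $(x,q)=(|z|/n,\lambda/n)$ in a compact set,
\[
\E f_z(\lambda)=(1+o(1))\,q\,a_0(x,q)\sqrt n\,e^{ng_n(x,q)} .
\]
Moreover, $f_z(\lambda)=(1+o(1))\E f_z(\lambda)$ with probability at least $1-e^{-n^\varepsilon}$.
\end{lemma}

\begin{proof}
All resolvents in this proof have norm $O(1/n)$. Hence $\Gamma_i=O(1)$ in \eqref{loop}. By the resolvent identity, $\Gamma_i$ changes by $O(h/n)$ when the potential and $\lambda$ change by $O(h)$. We may therefore replace $\Gamma_i$ by its deterministic value for the zero potential, with an error $O(h/n)$. The factors in \eqref{loop} are then independent. For bounded $\Gamma$,
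\[
\E\,(\lambda-V(0)-\Gamma)^{-1}=\bigl(\tilde\lambda-\Gamma+O(h/n)\bigr)^{-1}.
\]
Applying \eqref{loop} with the zero potential, we see that $\E f_z(\lambda)$ lies between the values of $G_{\lambda'}(0,z)/G_{\lambda'}(z,z)$ at $\lambda'=\tilde\lambda\pm Ch/n$. Since $G_{\lambda'}(z,z)=1/(\lambda'+O(1))$, the first claim follows from \eqref{green}.

A log-concave law on $\mathbb R$ satisfies a Poincar\'e inequality \cite{Bo}. Consequently, any function $F$ of the variables $\zeta(v)$ that is $1$-Lipschitz for the Euclidean norm satisfies
\[
\P\{|F-\E F|>r\}\le Ce^{-cr},
\]
with constants independent of the number of variables \cite[Chapters~3 and~5]{Le}.

Take $W=V$ off $z$ and $W(z)=0$. Then $f_z(\lambda)=R(0,z)/R(z,z)=(\lambda+O(1))R(0,z)$. By Lemma~\ref{l:grad}, $\log R(0,z)$ is Lipschitz in $\zeta$ with constant $3\sigma/h\le3n^{-9\varepsilon}$. So it is within $n^{-\varepsilon}$ of its mean with the required probability, and $\E R(0,z)\sim\exp\E\log R(0,z)$.
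\end{proof}

\begin{lemma}\label{l:eig}
On $\G$, for every admissible peak $z$, the top eigenvalue of $H_{\Lambda_0\cup\{z\}}$ is
\[
\xi(z)+\mu^2/q+O(n^{-\varepsilon}).
\]
The corresponding positive normalised eigenvector has value $1-O(1/n)$ at $z$.
\end{lemma}

\begin{proof}
Let $\lambda\ge\xi(z)$ be this eigenvalue, $N$ the set of regular neighbours of $z$, and $R=(\lambda-H_{\Lambda_0})^{-1}$. Then $\|R\|\le C/n$. The eigenvector is proportional to $\one_{\{z\}}+\mu R\one_N$, and
\[
\lambda=\xi(z)+\mu^2\langle\one_N,R\one_N\rangle=\xi(z)+\frac{\mu^2}{\lambda}\Bigl(|N|+\langle H_{\Lambda_0}\one_N,R\one_N\rangle\Bigr).
\]
It remains to use $|N|=n-O(n^{1/10})$, $\|R\one_N\|_2\le Cn^{-1/2}$ and $\|H_{\Lambda_0}\one_N\|_2\le Cn+h\sqrt n$.
\end{proof}

For a peak $z$, let $U_z(t)$ be the contribution to $U(t)$ of the paths that visit $z$ and no other exceptional site. Let $u_z(t)$ be the contribution of those among them that end at $z$.

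\begin{prop}\label{p:one}
There are a continuous function $a>0$ and variables $X_z\ge0$ with $\E[X_z\mid\xi(z)]=1$ such that, with high probability, the following hold uniformly.
\begin{enumerate}
\item[(a)] For all peaks and all $t\ge0$,
\[
U_z(t)\le\Bigl(\frac q{q-\mu}+o(1)\Bigr)u_z(t),\qquad u_z(t)\le CX_z\sqrt n\,e^{\Psi_t(z)+Ct}.
\]
\item[(b)] For all prominent peaks and all $t\ge s(x,q)+\eta$,
\[
u_z(t)=a(x,q)\sqrt n\,\exp\bigl\{\Psi_t(z)+\mu^2t/q+o(1)\,t\bigr\}.
\]
\item[(c)] For prominent peaks and bounded $t\ge s(x,q)+2\eta$, the first inequality in (a) is an equality.
\end{enumerate}
\end{prop}

\begin{proof}
We work on the event of Lemma~\ref{l:env}. Let $\lambda^\pm=\xi(z)+\mu^2/q\pm Cn^{-\varepsilon}$. Splitting paths at the first visit to $z$ and using Lemma~\ref{l:eig}, we obtain
\begin{align*}
u_z(t)&\le e^{\lambda^+t}f_z(\lambda^+),\\
u_z(t)&\ge(1-o(1))\,e^{\lambda^-t}\Bigl[f_z(\lambda^-)-\bar f^*_z(\lambda^-)-e^{-t\sqrt n}f_z(\lambda^--\sqrt n)\Bigr].
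\end{align*}
The two subtracted terms bound the weight of the paths that meet another exceptional site first, and of those that reach $z$ after time $t$. The upper bound and Lemma~\ref{l:conc} give the second part of (a), with $X_z=f_z(\lambda^+)/\E[f_z(\lambda^+)\mid\xi(z)]$.

The expected number of prominent peaks is at most $C\sqrt n\,e^{\log^2n}$. So, with high probability, the conclusion of Lemma~\ref{l:conc} holds for all of them at the three values of $\lambda$ above. By Lemma~\ref{l:crude} and Markov's inequality, we also have $\bar f_z^*(\lambda^-)\le e^{-c\rho}f_z(\lambda^-)$ for all of them. Finally,
\[
f_z(\lambda^--\sqrt n)\le e^{(s+o(1))\sqrt n}f_z(\lambda^-).
\]
This proves (b), with $a=qa_0e^{-s\mu^2/q}$.

On $\G$, the row sums of $H_{\Lambda_0}$ are $\mu n+O(h)$. Splitting paths at the last visit to $z$ therefore gives
\[
U_z(t)=u_z(t)+(1+o(1))\,\mu n\int_0^tu_z(t-r)\,e^{(\mu n+O(h))r}\,dr .
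\]
We always have $u_z(t-r)\le e^{-\xi(z)r}u_z(t)$, which yields the first part of (a). In the setting of (c), part (b) shows that this inequality is asymptotically sharp for $r\le\eta$. This proves (c).
\end{proof}

\section{Negligible paths}\label{s:neg}

We now fix $\delta>0$ small, and then $\eta>0$ small in terms of $\delta$.

At fixed $x$, the derivative of $\Psi_t$ with respect to the height is $(t+\partial_qg_n)/(\gamma q^{\gamma-1})$. At $(x_t,q_t)$ its limit is $1/\theta(x_t)$, which exceeds $1$ and is of order $t$. So we can arrange the following. Whenever $t\ge t_c-\delta$, $|x-x_t|\le2\delta$ and $-\delta n\le y\le2\log n$, we have $Q(x)\ge\mu+2\eta$, $t\ge s(x,q)+2\eta$ and
\begin{equation}\label{near}
\Psi_t(z)=nF_{t,n}(x)+\kappa y,\qquad(1+c)\vee ct\le\kappa\le Ct,\qquad|F_{t,n}''(x)|\le Ct,
\end{equation}
where $\kappa$ depends on $t$ and $z$.

By Lemma~\ref{l:env} and Proposition~\ref{p:one}(b), with high probability
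\begin{equation}\label{low1}
U(t)\ge\exp\{nF_{t,n}(k/n)-Ct\log n\}\qquad\text{for }t\ge t_c-\delta,\ |k/n-x_t|\le\delta .
\end{equation}
In particular, $\log U(t)\ge n\Phi(t)-o(\rho)$ for $t\in[t_c-\delta,t_n]$.

We need one more lower bound. Let $\chi$ equal $1$ on regular sites and a small constant on exceptional sites. On $\G$ we have $H\chi\ge(\mu n-2h)\chi$, and hence
\begin{equation}\label{low2}
U(t)\ge c\,e^{(\mu n-2h)r}\,U(t-r),\qquad0\le r\le t .
\end{equation}

Let $\cP_t$ be the set of prominent peaks with $|x-x_t|\le\delta$.

\begin{prop}\label{p:red}
With high probability, the following hold for all $t\le t_n$.
\begin{enumerate}
\item[(a)] If $t\le t_c-\delta$, then $p(t,z)\le C/n+Ce^{-cnt}\one_{\{z=0\}}$ for all $z$.
\item[(b)] If $t\ge t_c-\delta$, then $p(t,z)\le C/n$ for $z\notin\cP_t$, and $0\le u(t,z)-u_z(t)\le U(t)/n$ for $z\in\cP_t$.
\item[(c)] If $t\ge t_c+\delta$, then $U(t)=(1+o(1))\sum_{z\in\cP_t}U_z(t)$.
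\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: sites of low fitness.} If $\xi(z)<\mu n/2$, the equation for $u$ gives
\[
u(t,z)\le e^{\mu nt/2}\one_{\{z=0\}}+\mu\int_0^te^{\mu nr/2}U(t-r)\,dr .
\]
By \eqref{low2}, the bound in (a) holds for these sites at all times.

\emph{Step 2: paths that visit no peak.} Take $\lambda=(\mu+\eta)n+K$. By Lemma~\ref{l:super}, these paths have total mass at most $Cne^{\lambda t}$. For small $\eta$, \eqref{Phi} gives $\Phi(t)\ge(\mu+2\eta)t$ when $t\ge t_c+\delta$. For such $t$, the mass is at most $e^{-cn}U(t)$.

For $t\le t_c+\delta$, we consider only those paths that end at a site with $\xi\ge\mu n/2$. Their mass is at most
\[
Cne^{\lambda t}\sum_z\bar f_z(\lambda)\one_{\{\xi(z)\ge\mu n/2\}} .
\]
By Lemma~\ref{l:crude} and Markov's inequality, the sum is at most $e^{-c_1n}$ with high probability, where $c_1>0$ does not depend on $\eta$. If $\eta(t_c+\delta)<c_1/2$, then by \eqref{low2} this mass is again at most $e^{-cn}U(t)$.

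\emph{Step 3: paths through two exceptional sites.} Let $z$ be an admissible peak and $\lambda=\xi(z)+K$. Let $U_z^*(t)$ be the mass of the paths whose highest site is $z$ and which visit another exceptional site. We claim that
\begin{equation}\label{two}
\E\Bigl[\sup_te^{-\lambda t}U^*_z(t)\one_\G\Bigm|\xi(z)\Bigr]\le e^{ng(x,q)-c\rho}.
\end{equation}
Stop the path as soon as it has visited both $z$ and another exceptional site. By Lemma~\ref{l:super}, $e^{-\lambda t}U_z^*(t)$ is at most $Cn$ times the $\lambda$-weight of the stopped paths.

If the other site comes first, this weight is at most $\bar f_z^*(\lambda)$. Otherwise the stopped path runs from $0$ to $z$, and then to the first other exceptional site $v$. Erase the loops in both pieces. Every site carries at most two factors $\omega$, and $v$ carries none. By \eqref{omega}, the expected weight is at most
\[
n^Ce^{-c\rho}\,G_{\lambda-C\sigma}(0,z)\sum_vG_{\lambda-C\sigma}(z,v).
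\]
Now \eqref{two} follows from Lemma~\ref{l:crude}, \eqref{green} and $\sigma=o(\rho)$.

\emph{Step 4: summation over peaks.} Let
\[
M_t(x,q)=S(x)-q^\gamma+tq+g(x,q),\qquad\mathcal D=\{(x,q):\mu+\eta/2\le q\le Q(x)\}.
\]
Admissible peaks lie within $O(n^{-1}\log n)$ of $\mathcal D$. For $t\le t_n$, the expected sum of $e^{t\xi(z)+ng(x,q)}$ over the admissible peaks in any region is at most $\exp\{n\sup M_t+o(\rho)\}$, where the supremum is over that region.

By Lemma~\ref{l:var}(a), $\partial_xM_t=L-\ell<0$. So, for fixed $q$, the function $M_t$ is largest on $\mathcal D$ at the point $x\le1/2$ with $Q(x)=q$, where it equals $F_t(x)$. For $t\ge t_c-\delta$ it follows that $M_t\le\Phi(t)$ on $\mathcal D$, with equality only at $(x_t,q_t)$.

On the part of $\mathcal D$ where $|x-x_t|\ge\delta/2$ or $q^\gamma\le S(x)-\delta/2$, we have $M_t\le\Phi(t)-c$, uniformly in $t\ge t_c-\delta$. For bounded $t$ this follows by compactness. For $t\to\infty$, the inequality $M_t\ge\Phi(t)-1$ forces $(x,q)\to(1/2,q_*)$, which is also the limit of $(x_t,q_t)$.

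For $t\le t_c-\delta$, we have on all of $\mathcal D$
\[
M_t=M_{t_c}-(t_c-t)q\le\mu t-\eta\delta/2 .
\]

We combine these bounds with \eqref{two} and Proposition~\ref{p:one}(a), and apply Markov's inequality at the times $j/n\le t_n$. This covers all $t\le t_n$, because the majorants are increasing in $t$. Comparing with \eqref{low1} and \eqref{low2}, we find that with high probability each of the following is at most $e^{-c\rho}U(t)$:
\begin{itemize}
\item the sum of $U_z^*(t)$ over all peaks;
\item the sum of $U_z(t)$ over all peaks, if $t\le t_c-\delta$;
\item the sum of $U_z(t)$ over the peaks with $|x-x_t|>\delta$ or $y<-\delta n$, if $t\ge t_c-\delta$.
\end{itemize}

\emph{Step 5: the remaining peaks outside $\cP_t$.} These have $|x-x_t|\le\delta$ and $-\delta n\le y<-\log^2n$. Let $c$ be the constant in \eqref{near}. By \eqref{int}, the sum of $X_ze^{(1+c/2)y}$ over all peaks with $y\le0$ is at most $n$ with high probability. By Proposition~\ref{p:one}(a), \eqref{near} and \eqref{low1}, the sum of $U_z(t)/U(t)$ over the remaining peaks is then at most
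\[
\exp\{Ct\log n-c't\log^2n\}=o(1/n).
\]

Step 1 proves (a) and (b) for sites with $\xi(z)<\mu n/2$. Steps 2, 4 and 5 prove them for all other sites, and also prove (c).
\end{proof}

\section{Point processes and localisation}\label{s:loc}

Fix $x\in(x_c,1/2)$ and a sequence $x_n\to x$. Near $x$ we can write $F_{t,n}'=Q_n'(t-\tau_n)$, where $\tau_n\to\tau$ together with its derivatives. We rescale distance and time by
\[
w=\frac{|z|-nx_n}{\sqrt n},\qquad t=\tau_n(x_n)+\frac r{\sqrt n}.
\]
By independence and the sharp form of \eqref{int}, the points $(w,y)$ of the peaks converge in law to a Poisson process $\Pi$. Its intensity is a constant multiple of $dw\,e^{-y}dy$. Put
\[
\psi_r(w,y)=\frac{y-B(x)w^2/2}{\theta(x)}+rQ'(x)w .
\]

\begin{prop}\label{p:local}
Let $R>0$, and let $\delta$ be small. There are deterministic numbers $A_n(r)$ with the following properties.
\begin{enumerate}
\item[(a)] For each $M$, with high probability, uniformly over $|r|\le R$ and the peaks with $(w,y)\in[-M,M]^2$,
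\[
u_z(t)=e^{A_n(r)+\psi_r(w,y)+o(1)},\qquad u_z(t)=\Bigl(1-\frac\mu{Q(x)}+o(1)\Bigr)U_z(t).
\]
\item[(b)] The supremum over $|r|\le R$ of the sum of $e^{-A_n(r)}U_z(t)$ over the other peaks in $\cP_t$ tends to zero in probability, as $n\to\infty$ and then $M\to\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{l:var}(b), $F''_{t,n}(x_n)\to-Q'(x)\tau'(x)=-B(x)/\theta(x)$. Also $\sqrt nF'_{t,n}(x_n)\to rQ'(x)$. For bounded $(w,y)$, the coefficient $\kappa$ in \eqref{near} tends to $1/\theta(x)$. Part (a) follows from Taylor's formula and Proposition~\ref{p:one}(b),(c).

For small $\delta$, we have $F_{t,n}''\le-c$ within distance $2\delta$ of $x$. So, for $z\in\cP_t$ and $|r|\le R$,
\[
e^{-A_n(r)}U_z(t)\le m(w,y):=C\exp\{-cw^2+Cy_+-(1+c)y_-\}.
\]
The function $m\wedge1$ is integrable against $dw\,e^{-y}dy$. By \eqref{int}, the expected sum of $m\wedge1$ over the peaks outside $[-M,M]^2$ tends to zero as $M\to\infty$, uniformly in $n$. This implies (b).
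\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:loc}]
Part (a) is Proposition~\ref{p:red}(a), with $\delta<t_c-t$.

For (b), take $x=x_t$, choose $x_n$ with $\tau_n(x_n)=t$, and put $r=0$. The numbers $e^{\psi_0(w,y)}$, for $(w,y)\in\Pi$, form a Poisson process with intensity proportional to $m^{-1-\theta(x_t)}dm$. By Propositions~\ref{p:red}(c) and~\ref{p:local}, the ranked ratios $U_z(t)/U(t)$ converge to $\mathrm{PD}(\theta(x_t))$.

By Propositions~\ref{p:red}(b) and~\ref{p:local}(a), the frequencies of the corresponding peaks are asymptotically $1-\mu/q_t$ times these ratios. All sites outside $\cP_t$ have frequency $O(1/n)$. The coordinates $(w,y)$ of $Z_t$ are tight, which gives the last assertion.
\end{proof}

\section{The evolution time}\label{s:time}

We treat times up to $t_n$ by Proposition~\ref{p:red}, and later times by the spectral gap.

\begin{lemma}\label{l:mid}
For each $r>0$, the probability that $z^*$ is the unique maximiser of $u(t,\cdot)$ for all $t\in[r\sqrt n,t_n]$ tends to $\P\{c_*\Theta\le r\}$. Moreover, $p(t_n/2,z^*)\ge c$ with high probability.
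\end{lemma}

\begin{proof}
Here we use the coordinates
\[
w=\frac{2|z|-n}{\sqrt n},\qquad \hat y=nq^\gamma-n\log2-\beta\log n .
\]
The points $(w,\hat y)$ converge to a Poisson process $(w_i,\hat y_i)_{i\ge1}$, labelled so that $\hat y_1>\hat y_2>\cdots$. Its intensity is the product of the standard Gaussian law and a multiple of $e^{-\hat y}d\hat y$.

Let $t\in[r\sqrt n,t_n]$. Peaks with bounded $(w,\hat y)$ belong to $\cP_t$. Since $\ell(1/2,q_*)=\operatorname{arcosh}(q_*/\mu)$, Proposition~\ref{p:one}(b) gives, for these peaks,
\begin{equation}\label{late}
\frac1t\log u_z(t)=\hat A_n(t)+\frac{\hat y-c_*w\sqrt n/t}{\gamma q_*^{\gamma-1}}+o(1),
\end{equation}
where $\hat A_n(t)$ is deterministic. For all $z\in\cP_t$ with $\hat y\le0$, it gives
\[
\frac1t\log U_z(t)\le\hat A_n(t)+c\hat y+C(1+|w|),
\]
where $C$ depends on $r$.

The average of $e^{w^2/4}$ over $\Sigma$ is bounded. So, with probability at least $1-Ce^{-b}$, all peaks satisfy $\hat y\le b-w^2/4$. On this event, for $M$ large in terms of $b$ and $r$,
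\[
\sum_{z\in\cP_t:\ \hat y\le-M}U_z(t)\le e^{t\hat A_n(t)-cMt/4}\sum_{z\text{ peak}:\ \hat y\le0}e^{2\hat y}.
\]
The last sum has bounded expectation. Together with Proposition~\ref{p:red}, this shows the following, up to an event of arbitrarily small probability. Throughout $[r\sqrt n,t_n]$, the mass $U(t)$ is asymptotically due to the finitely many peaks with $\hat y>-M$. The maximiser of $u(t,\cdot)$ is one of them, and they are ranked by \eqref{late}.

At $t=t_n/2$ the term containing $w$ vanishes in the limit. So $U(t)\sim U_{z^*}(t)$, which gives the second claim.

In the limit, the first point wins for all $t\ge r\sqrt n$ if $r>c_*\Theta$, and loses at $t=r\sqrt n$ if $r<c_*\Theta$, where
\[
\Theta=\sup_{i\ge2}\frac{w_1-w_i}{\hat y_1-\hat y_i}.
\]
To find the law of $\Theta$, shift $\hat y$ so that its intensity is $e^{-\hat y}d\hat y$. The Poisson void probability gives
\[
\P\{\Theta\le r\mid w_1,\hat y_1\}=\exp\Bigl\{-e^{-\hat y_1}\bigl(\E[e^{(w_1-W')_+/r}\mid w_1]-1\bigr)\Bigr\}.
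\]
The variable $e^{-\hat y_1}$ is standard exponential and independent of $w_1$. Integrating it out gives the distribution function in Theorem~\ref{t:time}. This function is continuous, so the first claim follows.
\end{proof}

\begin{lemma}\label{l:end}
With high probability, $z^*$ is the unique maximiser of $u(t,\cdot)$ for all $t\ge t_n$.
\end{lemma}

\begin{proof}
We need a spectral estimate of the kind proved for Gaussian potentials in \cite{MW1}. Choose $q_0<q_*$ with $2q_0^\gamma>\log2$, and let $\mathcal T=\{z:\xi(z)\ge q_0n\}$. By a union bound, with high probability the points of $\mathcal T$ are at mutual distance at least $5$. Also with high probability, the two largest values of $\xi$ are $q_*n+O(\log n)$ and differ by at least $n^{-\varepsilon/2}$.

Let $\Lambda$ be $\Sigma$ or $\Sigma\setminus\{z^*\}$, and let $\lambda=\max_\Lambda\xi+\mu^2/q_*+C_2n^{-\varepsilon}$. On $\G$, for every $z$,
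\[
\sum_{v\sim z,\ v\notin\mathcal T}\frac1{\lambda-\xi(v)}\le\frac1{q_*}+O(n^{-\varepsilon}).
\]
Define $\chi=1$ on $\mathcal T$, and
\[
\chi(v)=\frac{\mu\one_{\{v\text{ has a neighbour in }\mathcal T\}}+C_3/n}{\lambda-\xi(v)},\qquad v\notin\mathcal T .
\]
A site outside $\mathcal T$ has at most one neighbour in $\mathcal T$, and at most two neighbours adjacent to $\mathcal T$. Since $\mu<q_*$, we get $H_\Lambda\chi\le\lambda\chi$ off $\mathcal T$ if $C_3$ is large. The same inequality holds on $\mathcal T\cap\Lambda$ if $C_2$ is large. Hence the top eigenvalue of $H_\Lambda$ is at most $\lambda$.

Let $\lambda_1>\lambda_2$ be the two largest eigenvalues of $H$, and let $\phi$ be the positive normalised principal eigenvector. By Lemma~\ref{l:eig} and interlacing,
\[
\lambda_1=\xi(z^*)+\mu^2/q_*+O(n^{-\varepsilon}),\qquad\lambda_1-\lambda_2\ge\tfrac12n^{-\varepsilon/2}.
\]
The eigenvector in Lemma~\ref{l:eig} has Rayleigh quotient $\lambda_1-O(n^{-\varepsilon})$. So its overlap with $\phi$ tends to one, and $\phi(z^*)\to1$.

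Put $t'=t_n/2$. By Lemma~\ref{l:mid}, $\langle\phi,u(t')\rangle\ge cU(t')\ge c\|u(t')\|_2$. For $t\ge t_n$, the spectral theorem now gives
\[
u(t)=e^{\lambda_1(t-t')}\langle\phi,u(t')\rangle\,(\phi+e_t),\qquad\|e_t\|_2\le Ce^{-(\lambda_1-\lambda_2)t'}\to0 .
\]
This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:time}]
The convergence follows from Lemmas~\ref{l:mid} and~\ref{l:end}. By dominated convergence, $r\,\P\{\Theta>r\}\to\E(W-W')_+=1/\sqrt\pi$.
\end{proof}

\section{The number of leaders}\label{s:jumps}

Let $N_j$ be the number of sites $z\ne0$ with $j\sqrt n\le|z|<(j+1)\sqrt n$ that lead at some time $t\le t_n$. By Lemma~\ref{l:end}, with high probability $J_n$ differs from $\sum_jN_j$ by at most two. Let $\mathcal E$ be the event on which the conclusions of Lemma~\ref{l:env} and Propositions~\ref{p:one} and~\ref{p:red} hold.

\begin{lemma}\label{l:ui}
For every $j$ and every $b\ge0$, the following holds. Among the sites counted by $N_j\one_{\mathcal E}$, the expected number that have height below $-b$, or that lead at some time $t\le t_n$ with
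\[
\sqrt n\,|F_{t,n}'(|z|/n)|\ge bt,
\]
is at most $Ce^{-cb}$. In particular, the variables $N_j\one_{\mathcal E}$ are uniformly integrable.
\end{lemma}

\begin{proof}
Suppose that $\mathcal E$ holds and that $z\ne0$ leads at time $t\le t_n$. By Proposition~\ref{p:red}, $t\ge t_c-\delta$, $z\in\cP_t$, and $u_z(t)\ge u_{z'}(t)/2$ for every peak $z'$.

Let $z^+$ and $z^-$ be the peaks of greatest height with $\pm(|z^\pm|-|z|)\in[\sqrt n,2\sqrt n]$. They are prominent. Let $Y$ be the larger of the negative parts of their heights, truncated at $2\log n$. The truncation has no effect on $\mathcal E$. The variable $Y$ is independent of $\xi(z)$, and $\P\{Y>r\}\le2\exp(-ce^r)$. So each of its exponential moments is bounded uniformly in $n$ and $z$.

Put $x=|z|/n$, and let $z'$ be the one of $z^\pm$ that lies in the direction in which $F_{t,n}$ increases at $x$. By \eqref{near},
\[
\Psi_t(z')\ge nF_{t,n}(x)+\sqrt n\,|F_{t,n}'(x)|-Ct(1+Y).
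\]
By Proposition~\ref{p:one}(b), $\Psi_t(z)\ge\Psi_t(z')-Ct$. Using \eqref{near} again, we find that the height of $z$ satisfies
\[
y\ge c\sqrt n\,|F_{t,n}'(x)|/t-C(1+Y).
\]
The window contains at most $\sqrt n+1$ shells. Integrating against \eqref{int} gives the first claim.

The number of admissible peaks in the window with height at least $-b$ has a second moment bounded in terms of $b$. Uniform integrability follows.
\end{proof}

For $x\in(x_c,1/2)$, let $N(x)$ be the number of points of $\Pi$ with $0\le w<1$ that maximise $\psi_r$ over $\Pi$ for some $r\in\mathbb R$.

\begin{lemma}\label{l:lim}
For $x\in(x_c,1/2)$, we have $N_{\lfloor x\sqrt n\rfloor}\Longrightarrow N(x)$ and $\E N(x)=\sqrt{B(x)/\pi}$. For two distinct values of $x$ the convergence is joint, with independent limits.
\end{lemma}

\begin{proof}
Use the coordinates of Section~\ref{s:loc} with $x_n=\lfloor x\sqrt n\rfloor/\sqrt n$. Recall that $F_{t,n}'=Q_n'(t-\tau_n)$. By Lemma~\ref{l:ui}, the sites with $0\le w<1$ lead only at times with $|r|\le R$, except on an event whose probability is small for large $R$.

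For $|r|\le R$, apply Propositions~\ref{p:red} and~\ref{p:local}. Except on an event whose probability is small for large $M$, the most frequent site is a peak with $(w,y)\in[-M,M]^2$, and its frequency is bounded away from zero. These peaks are ranked by $\psi_r+o(1)$.

The functions $r\mapsto\psi_r(w,y)$ are affine. Almost surely, each point of $\Pi$ either is the strict maximiser for some $|r|<R$, or stays strictly below the maximum on all of $[-R,R]$. So the count is stable under the errors $o(1)$, and convergence follows. For distinct values of $x$, the approximating point processes use disjoint sets of sites, which gives independence.

To compute the mean, write $B=B(x)$. After shifting $y$ and rescaling $r$, we may assume that $\Pi$ has intensity $dw\,e^{-y}dy$ and that the score of a point is $y-Bw^2/2+rw$. Every point that is ever a maximiser becomes one exactly once, by overtaking a point $(w',y')$ with $w'<w$.

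Parametrise such a pair by $w$, $w'$, the crossing time $r$ and the common score $m$. The Jacobian is $w-w'$. The probability that no point has a larger score at time $r$ is $\exp(-Z_re^{-m})$, where $Z_r=\int e^{-Bv^2/2+rv}\,dv$. By the Mecke formula, the overtaking events have intensity
\[
(w-w')_+\,e^{-Bw^2/2+rw}\,e^{-Bw'^2/2+rw'}\,e^{-2m}\exp(-Z_re^{-m}).
\]
Integration over $m$ leaves $(w-w')_+\,\varphi_B(w-r/B)\,\varphi_B(w'-r/B)$, where $\varphi_B$ is the centred Gaussian density with variance $1/B$. Integrating over $r$, $w'$ and $w\in[0,1)$, we obtain
\[
\E N(x)=B\cdot B^{-1/2}\,\E(W-W')_+=\sqrt{B/\pi}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:jumps}]
With high probability,
\[
\frac{J_n}{\sqrt n}=\int_0^1N_{\lfloor x\sqrt n\rfloor}\one_{\mathcal E}\,dx+O(n^{-1/2}).
\]
If $x\notin[x_c,1/2]$, then $N_{\lfloor x\sqrt n\rfloor}\to0$ in probability, because $\delta$ in Proposition~\ref{p:red} can be taken arbitrarily small.

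Fix $m$. Apply Lemma~\ref{l:lim} and bounded convergence to the first two moments of the truncated integral. This gives
\[
\int_0^1\bigl(N_{\lfloor x\sqrt n\rfloor}\one_{\mathcal E}\wedge m\bigr)\,dx\to\int_{x_c}^{1/2}\E[N(x)\wedge m]\,dx\qquad\text{in }L^2 .
\]
By Lemma~\ref{l:ui}, the truncation error tends to zero in $L^1$ as $m\to\infty$, uniformly in $n$. Therefore $J_n/\sqrt n$ converges in probability to $\int_{x_c}^{1/2}\sqrt{B(x)/\pi}\,dx$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGH} Avena, L., G\"un, O. and Hesse, M. (2020). The parabolic Anderson model on the hypercube. \emph{Stochastic Process. Appl.} \textbf{130} 3369--3393.

\bibitem{Bo} Bobkov, S. G. (1999). Isoperimetric and analytic inequalities for log-concave probability measures. \emph{Ann. Probab.} \textbf{27} 1903--1921.

\bibitem{CK} Crow, J. F. and Kimura, M. (1970). \emph{An Introduction to Population Genetics Theory}. Harper and Row, New York.

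\bibitem{Ei} Eigen, M. (1971). Selforganization of matter and the evolution of biological macromolecules. \emph{Naturwissenschaften} \textbf{58} 465--523.

\bibitem{FP} Franz, S. and Peliti, L. (1997). Error threshold in simple landscapes. \emph{J. Phys. A} \textbf{30} 4481--4487.

\bibitem{HMS} van der Hofstad, R., M\"orters, P. and Sidorova, N. (2008). Weak and almost sure limits for the parabolic Anderson model with heavy tailed potentials. \emph{Ann. Appl. Probab.} \textbf{18} 2450--2494.

\bibitem{Ja} Jain, K. (2007). Evolutionary dynamics of the most populated genotype on rugged fitness landscapes. \emph{Phys. Rev. E} \textbf{76} 031922.

\bibitem{JK} Jain, K. and Krug, J. (2005). Evolutionary trajectories in rugged fitness landscapes. \emph{J. Stat. Mech.} P04008.

\bibitem{KLMS} K\"onig, W., Lacoin, H., M\"orters, P. and Sidorova, N. (2009). A two cities theorem for the parabolic Anderson model. \emph{Ann. Probab.} \textbf{37} 347--392.

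\bibitem{KK} Krug, J. and Karl, C. (2003). Punctuated evolution for the quasispecies model. \emph{Physica A} \textbf{318} 137--143.

\bibitem{LL} Lawler, G. F. and Limic, V. (2010). \emph{Random Walk: A Modern Introduction}. Cambridge Univ. Press, Cambridge.

\bibitem{Le} Ledoux, M. (2001). \emph{The Concentration of Measure Phenomenon}. Amer. Math. Soc., Providence, RI.

\bibitem{MW1} Manai, C. and Warzel, S. (2023). Spectral analysis of the quantum random energy model. \emph{Comm. Math. Phys.} \textbf{402} 1259--1306.

\bibitem{MW2} Manai, C. and Warzel, S. (2025). Dynamical phase diagram of the REM under independent spin-flips. arXiv:2506.15353.

\bibitem{PY} Pitman, J. and Yor, M. (1997). The two-parameter Poisson--Dirichlet distribution derived from a stable subordinator. \emph{Ann. Probab.} \textbf{25} 855--900.

\bibitem{SF} Saakian, D. B. and Fontanari, J. F. (2009). Evolutionary dynamics on rugged fitness landscapes: exact dynamics and information theoretical aspects. arXiv:0905.1097.

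\bibitem{ST} Sidorova, N. and Twarowski, A. (2014). Localisation and ageing in the parabolic Anderson model with Weibull potential. \emph{Ann. Probab.} \textbf{42} 1666--1698.

\end{thebibliography}

\end{document}
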